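# Dorey's rule for $C_n^{(1)}$ by re-pairing two arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Suh proved that the Dorey homomorphisms between fundamental $U_q'(C_n^{(1)})$-modules correspond to minimal pairs of positive roots in twisted adapted classes of type $D_{n+1}$. We give a short elementary proof. Positive roots are drawn as arcs on the integer line. Every multiset of roots lying below a pair in the bi-lexicographic order is then obtained by re-pairing the four endpoints of that pair. This fact also gives the results of Oh and Suh on distances, socles, radii and denominators.

## 1. The theorem

### Definitions

The definitions are those of [OS]. Fix $n\ge3$ and put $N=n+1$. The simple roots of $D_N$ are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i\le n$, and $\alpha_N=\varepsilon_n+\varepsilon_N$. The diagram automorphism $\sigma$ negates $\varepsilon_N$ and exchanges the letters $n$ and $N$. The *row* of a letter $i$ is $\min(i,n)$. In a word $j_1\cdots j_\ell$, the $r$-th letter *carries* the root $s_{j_1}\cdots s_{j_{r-1}}\alpha_{j_r}$.

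A *block* is a word $B=i_1\cdots i_n$ with one letter from each row. It defines a twisted Coxeter element and a word
$$\tau=s_{i_1}\cdots s_{i_n}\sigma,\qquad W(B)=B\,\sigma(B)\,\sigma^2(B)\cdots\sigma^n(B).$$
Brackets denote commutation classes. The *twisted adapted classes* are the classes of reduced words of $w_0$ obtained from $[W(12\cdots n)]$ by the reflections
$$[j_1j_2\cdots j_\ell]\mapsto[j_2\cdots j_\ell\, j_1^*]$$
and their inverses, where $w_0\alpha_j=-\alpha_{j^*}$. Lemma 2 shows that they are exactly the classes $[W(B)]$.

Choose integers $\xi_1,\dots,\xi_n$ with $\xi_j=\xi_{j-1}-1$ if row $j-1$ precedes row $j$ in $B$, and $\xi_j=\xi_{j-1}+1$ otherwise. The additive constant plays no role. The root carried by the row-$i$ letter of the factor $\sigma^h(B)$ has *coordinates* $(i,\xi_i-2h)$, called its row and column. These are its coordinates in the folded Auslander–Reiten (AR) quiver.

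Fix a class. Each word in it orders the positive roots $\Phi^+$ totally. Write $\alpha\prec\beta$ if $\alpha$ precedes $\beta$ in every word of the class.

For distinct multisets $M,M'$ of positive roots with the same sum, write $M\lhd M'$ if, in every word of the class, $M'$ has the larger multiplicity at both the first and the last root where the multiplicities differ. This is the *bi-lexicographic order*.

A *pair* consists of two distinct positive roots. We call $(\alpha,\beta)$, with the earlier root written first, a *minimal pair of $\gamma$* if $\{\gamma\}\lhd\{\alpha,\beta\}$ and no multiset lies strictly between these two.

### Statement

Let $\mathbf k$ be the algebraic closure of $\mathbb C(q)$, and put $\zeta=-q^{1/2}$. Let $V(\varpi_i)_x$ be the fundamental $U_q'(C_n^{(1)})$-module with spectral parameter $x\in\mathbf k^\times$. For a root $\beta$ with coordinates $(i,p)$, put $V(\beta)_t=V(\varpi_i)_{t\zeta^p}$.

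For $1\le i,j,k\le n$, call $(i,j,k;f,g)$ *admissible* if one of the following holds:

- (D1) $k=i+j$ and $(f,g)=(-i,\ j)$;
- (D2) $i=j+k$ and $(f,g)=(i-2N,\ j)$;
- (D3) $j=i+k$ and $(f,g)=(-i,\ 2N-j)$.

The rule to be interpreted is due to Chari and Pressley [CP, Theorem 8.2 and §9]. In the normalization of [OS, Proposition 10.1], it says that
$$\operatorname{Hom}\big(V(\varpi_j)_y\otimes V(\varpi_i)_x,\ V(\varpi_k)_z\big)\ne0\tag{1}$$
if and only if $(y/z,x/z)=(\zeta^f,\zeta^g)$ with $(i,j,k;f,g)$ admissible. We take this numerical rule as given, exactly as [OS] does. The problem is to identify its solutions with minimal pairs.

**Main Theorem.**

**(a)** *In any twisted adapted class, let $\alpha,\beta,\gamma\in\Phi^+$ have coordinates $(i,p_\alpha)$, $(j,p_\beta)$, $(k,p_\gamma)$. Then $(\alpha,\beta)$ is a minimal pair of $\gamma$ if and only if $(i,j,k;\,p_\beta-p_\gamma,\,p_\alpha-p_\gamma)$ is admissible.*

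**(b)** *Condition (1) holds if and only if there are a twisted adapted class, a minimal pair $(\alpha,\beta)$ of a root $\gamma$ in that class, and $t\in\mathbf k^\times$ such that*
$$V(\varpi_i)_x=V(\alpha)_t,\qquad V(\varpi_j)_y=V(\beta)_t,\qquad V(\varpi_k)_z=V(\gamma)_t .$$
*The class can always be taken to be $[W(12\cdots n)]$ or $[W(n\cdots21)]$.*

### Previous work and what is new

The analogues in types $A$ and $D$ are due to Oh [O]. Part (b) is Theorem 10.3 of Oh and Suh [OS], and part (a) is the last corollary of their §8. Our statement is slightly sharper: (a) does not assume $\alpha+\beta=\gamma$, and (b) needs only two classes.

The proof in [OS, §§3–8] glues two AR quivers of type $A_n$ and imports their labelling theory. It then develops sectional paths, swings and snakes, divides the quiver into three regions, and analyses pairs region by region, ending with eleven configurations. The journal version [OS2] also proceeds by surgery on type $A$ quivers and labelling algorithms. Fujita and Oh [FO] later constructed twisted AR quivers uniformly in all types. The categorical results of Kashiwara and Oh [KO] use the theorem as an input. I know of no earlier proof simpler than that of [OS, OS2].

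What is new here is the proof. Its core is Proposition 4, which finds everything below an arbitrary pair by comparing coefficients in an orthonormal basis. It uses no AR theory, no regions or labelling algorithms, and no lemma of [OS].

Several ideas are borrowed. It is classical that $\tau$ is a signed $N$-cycle. Arc models of type $A$ translation quivers are familiar from [CCS]. Our moves resemble Zelevinsky's elementary operations on segments [Z]. The arcs with a given endpoint correspond to the swings of [O, OS].

We use three textbook facts about words.

- **(F1)** A word is reduced if and only if the roots it carries are distinct up to sign. A reduced word of length $|\Phi^+|$ represents $w_0$ and carries each positive root once [B, IV.1.4 and VI.1.6].
- **(F2)** A commutation exchanges two neighbouring letters together with their roots. The order $\prec$ is generated by the relations "$\alpha$ comes before $\beta$ in the word, and their letters are equal or adjacent in the Dynkin diagram". The words of the class correspond to the linear extensions of $\prec$ [S].
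- **(F3)** Any two orderings of the vertices of a path are related by cyclic shifts and exchanges of consecutive entries that are not adjacent in the path [H, §3.16].

## 2. Roots as arcs

An *arc* is a pair of integers $(u,v)$ whose *length* $v-u$ satisfies $0<v-u<N$. Order arcs componentwise: $(u,v)\le(u',v')$ if $u\le u'$ and $v\le v'$.

Fix a block $B$ and put $e_x=\tau^x\varepsilon_1$ for $x\in\mathbb Z$.

**Lemma 1.** *We have $e_{x+N}=-e_x$, and any $N$ consecutive $e_x$ form an orthonormal basis. The word $W(B)$ is a reduced word of $w_0$. There is a set $\Gamma$ of arcs such that:*

1. *The map $(u,v)\mapsto e_u+e_v$ is an isomorphism of posets $(\Gamma,\le)\to(\Phi^+,\preceq)$.*
2. *The root $(u,v)$ has coordinates $(N-(v-u),\,-u-v)$, for a suitable additive constant in $\xi$.*
3. *$\Gamma$ is convex: it contains every arc lying between two of its arcs.*
4. *If $(a,b),(c,d)\in\Gamma$, then $c<a+N$ or $d<b+N$.*

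*Proof.* Applying $\sigma$ if necessary, assume that $B$ contains the letter $n$.

*The roots.* Let $P_i$ be the product of the reflections preceding $s_i$ in $B$, and put $L_i=P_i\varepsilon_i$ and $R_i=P_i\varepsilon_{i+1}$. The first $h$ factors of $W(B)$ have product $\tau^h\sigma^{-h}$. Hence the row-$i$ letter of $\sigma^h(B)$ carries $\tau^h(L_i-R_i)$.

Follow the vector $P\varepsilon_j$ as $P$ runs through the prefixes of $B$. It changes only at the letters $j-1$ and $j$. For $2\le j\le n$ this gives
$$\begin{aligned}
&R_{j-1}=\varepsilon_j,&&L_j=L_{j-1},&&R_j=\tau\varepsilon_j&&\text{if $j-1$ precedes $j$},\\
&L_j=\varepsilon_j,&&R_{j-1}=R_j,&&L_{j-1}=\tau\varepsilon_j&&\text{otherwise}.
\end{aligned}$$
For $j=1$ and $j=N$ it gives
$$L_1=\varepsilon_1,\qquad R_1=\tau\varepsilon_1,\qquad R_n=\varepsilon_N,\qquad L_n=-\tau\varepsilon_N .$$
Therefore $L_i=e_{v_i}$ and $R_i=e_{u_i+N}$, where the arcs $\theta_i=(u_i,v_i)$, of length $N-i$, are defined by
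$$\theta_1=(1-N,0),\qquad
\theta_j=\begin{cases}\theta_{j-1}+(1,0)&\text{if $j-1$ precedes $j$},\\ \theta_{j-1}-(0,1)&\text{otherwise.}\end{cases}\tag{2}$$

The identity $L_n=-\tau R_n$ reads $e_{v_n}=-e_{v_n+N}$, so $e_{x+N}=-e_x$ for all $x$. Every $\varepsilon_j$ occurs among the $L_i$ and $R_i$. Hence any $N$ consecutive $e_x$ are $\varepsilon_1,\dots,\varepsilon_N$, up to order and signs.

Every arc is uniquely of the form $\theta_i+(h,h)$; call $h$ its *level*. Let $\Gamma$ be the set of arcs of levels $0,\dots,n$. Since $L_i-R_i=e_{u_i}+e_{v_i}$, the word $W(B)$ carries the roots $e_u+e_v$ with $(u,v)\in\Gamma$.

A vector $e_u+e_v$ determines $\{u,v\}$ modulo $2N$. So two arcs give the same root up to sign only if they differ by a multiple of $(N,N)$. Distinct arcs of $\Gamma$ never do. As $|\Gamma|=nN=|\Phi^+|$, (F1) shows that $W(B)$ is a reduced word of $w_0$ and that $\Gamma\to\Phi^+$ is bijective. Statement 2 follows from (2), with $\xi_i=-u_i-v_i$.

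*The order.* A *step* from one arc to another increases one endpoint by $1$. The arcs of rows $j-1$ and $j$, that is, of lengths $N-j+1$ and $N-j$, form a single chain of steps
$$\cdots\to(u,v)\to(u+1,v)\to(u+1,v+1)\to\cdots .$$
By (2), $\theta_{j-1}$ and $\theta_j$ are consecutive in this chain, in the order of their letters in $B$. Thus a step raises the level by $0$ or $1$. Moreover, the letters of these two rows, read along $W(B)$, carry consecutive arcs of the chain. Two letters are adjacent in the Dynkin diagram exactly when their rows are consecutive. By (F2), $\prec$ is therefore generated by the steps within $\Gamma$.

Any two arcs $A<A'$ are joined by a sequence of steps. Indeed, if they differ in only one endpoint, raise that endpoint of $A$. If they differ in both, at least one of the two ways to raise an endpoint gives an arc, because $n\ge2$.

It follows that the level is an increasing function for $\le$ (in the weak sense). This proves 3, and then 1. It also proves 4, since $(c,d)\ge(a+N,b+N)$ would force the levels to differ by at least $N$. ∎

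From now on we identify positive roots with the arcs of $\Gamma$.

**Lemma 2.** *The twisted adapted classes are exactly the classes $[W(B)]$.*

*Proof.* By Lemma 1, $w_0=\tau^N\sigma^{-N}=-\sigma^N$, so $i^*=\sigma^N(i)$.

Suppose a word of $[W(B)]$ begins with $i$. The arc carried by this letter is minimal in $\Gamma$, so it has level $0$, and $i$ can be commuted to the front of $B$. Making the same commutations in every factor, we may assume $B=iB'$. The reflection then sends $W(iB')$ to $W(B'\sigma(i))$. Inverse reflections are handled in the same way at the other end of the word. So the family of classes $[W(B)]$ is closed under reflections and their inverses.

By (F3), commutations and the rotations $iB'\mapsto B'\sigma(i)$ connect all blocks up to $\sigma$. Finally, $n$ rotations send $B$ to $\sigma(B)$. ∎

## 3. Everything below a pair

**Lemma 3.** *Let $M$ be a multiset with the same sum as a pair $P$. Then $M\lhd P$ if and only if we can write $P=\{\alpha,\beta\}$ with $\alpha\prec\delta\prec\beta$ for all $\delta\in M$.*

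*Proof.* Sufficiency is immediate from the definition. Suppose $M\lhd P$, and fix a word. Distinct multisets with the same sum differ at two or more roots. At the first and last of these, $P$ has the larger multiplicity. So these are the two members of $P$, and all of $M$ lies strictly between them.

This holds for every word of the class. The two members of $P$ are therefore never neighbours, so no commutation changes their order. ∎

We define two *moves* on pairs of arcs:
$$\begin{aligned}
\text{disjoint arcs, } a<b<c<d:&\qquad\{(a,b),(c,d)\}\longrightarrow\{(a,c),(b,d)\},\\
\text{crossing arcs, } a<c<b<d:&\qquad\{(a,b),(c,d)\}\longrightarrow\{(a,d),(c,b)\}.
\end{aligned}$$
A move is allowed only if both new intervals have length at most $N$. An interval of length $N$ is then erased. Since $e_x+e_{x+N}=0$, moves preserve the sum.

Thus disjoint arcs become crossing, and crossing arcs become nested. At most one move applies to a given pair, and at most two can be made in succession.

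**Proposition 4.** *For a pair $P$, we have $M\lhd P$ if and only if $M$ is obtained from $P$ by one or two moves.*

*Proof.* The arcs produced by a move lie strictly between the two original arcs, so they belong to $\Gamma$ by convexity. By Lemma 3, each move descends for $\lhd$.

Conversely, let $M\lhd P$. By Lemma 3, $P=\{(a,b),(c,d)\}$ with
$$(a,b)<(u,v)<(c,d)\ \text{ for all }(u,v)\in M,\qquad
\sum_{(u,v)\in M}(e_u+e_v)=e_a+e_b+e_c+e_d.\tag{3}$$
All endpoints lie in $[a,d]$, and $d-a<2N$ by Lemma 1(4). So for distinct $x,y\in[a,d]$, the vectors $e_x$ and $e_y$ are orthogonal unless $|x-y|=N$. Taking the inner product of (3) with $e_x$ gives:

> $(\dagger)$ If $x\in[a,d]$ and $d-N<x<a+N$, then $x$ occurs as an endpoint in $M$ exactly as often as in the list $a,b,c,d$.

**Case 1: $d\le a+N$.** If $d<a+N$, then $(\dagger)$ says that the endpoints of $M$ are $a,b,c,d$.

If $d=a+N$, then $(\dagger)$ applies to all $x$ strictly between $a$ and $d$, including $b$ and $c$. The inner product with $e_a$ shows that $a$ and $d$ occur equally often in $M$, say $m$ times each. Since $(a,d)$ is not an arc, each of these $2m$ endpoints is joined to $b$ or $c$. Hence $m\le1$. If $m=0$, regard $(a,d)$ as an erased interval.

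In every case, $M$ comes from one of the other two matchings of $a,b,c,d$.

- The matching is $\{a,c\},\{b,d\}$. Then $(a,c)>(a,b)$ gives $b<c$, so $M$ results from one move.
- The matching is $\{a,d\},\{b,c\}$. The arc joining $b$ and $c$ is not a member of $P$, so $b\ne c$, $a\ne c$ and $b\ne d$. Hence $P$ is crossing or disjoint, and $M$ results from one or two moves respectively.

These moves are allowed because $d-a\le N$.

**Case 2: $d>a+N$.** Reflecting the integer line preserves the form of (3) and the moves, and it exchanges the two alternatives of Lemma 1(4). So we may assume $c<a+N$.

Suppose first that $d\ne b+N$. Then $d-N\notin\{a,b,c\}$, so $e_d$ has positive inner product with the sum in (3). Hence $M$ contains an arc $(u,d)$, and
$$a<d-N<u<c<a+N.$$
By $(\dagger)$, $u=b$. We conclude that either $d=b+N$ or $(b,d)\in M$. In both cases $d-N\le b$.

Similarly, $a+N\notin\{b,c,d\}$, so $M$ contains an arc $(a,v)$, and
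$$d-N\le b<v<a+N<d.$$
By $(\dagger)$, $v=c$.

Thus $b<c$, the move on the disjoint pair $P$ is allowed, and $M$ contains its result. That result already has the full sum. Since all roots in $M$ are positive, $M$ contains nothing else. ∎

**Example.** For $B=12\cdots n$ we have $e_{-1}=-\varepsilon_N$, and $e_x=\varepsilon_{x+1}$ for $0\le x\le n$. The moves
$$\{(-1,0),(1,n)\}\to\{(-1,1),(0,n)\}\to\{(0,1)\}$$
show that $(\varepsilon_2-\varepsilon_N,\ \varepsilon_1+\varepsilon_N)$ is a minimal pair of $\varepsilon_1+\varepsilon_2$, while $(\varepsilon_1-\varepsilon_N,\ \varepsilon_2+\varepsilon_N)$ is not.

## 4. Proof of the Main Theorem

**(a)** By Proposition 4, $(\alpha,\beta)$ is a minimal pair of $\gamma$ exactly when a single move turns $\{\alpha,\beta\}$ into $\{\gamma\}$.

Write $\alpha=(a,b)$ and $\beta=(c,d)$; these arcs have lengths $N-i$ and $N-j$. The erased interval is $(a,d)$, $(b,d)$ or $(a,c)$. Translating all three arcs changes neither their rows nor the differences of their columns, so we may compute with $\alpha=(0,N-i)$. The three possibilities are:

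| erased | $\beta$ | $\gamma$ | $k$ | $(p_\beta-p_\gamma,\ p_\alpha-p_\gamma)$ |
|---|---|---|---|---|
| $(a,d)$ | $(j,\ N)$ | $(j,\ N-i)$ | $i+j$ | $(-i,\ j)$ |
| $(b,d)$ | $(N-i+j,\ 2N-i)$ | $(0,\ N-i+j)$ | $i-j$ | $(i-2N,\ j)$ |
| $(a,c)$ | $(N,\ 2N-j)$ | $(N-i,\ 2N-j)$ | $j-i$ | $(-i,\ 2N-j)$ |

Each line describes an allowed move with result $\{\gamma\}$ exactly when $1\le k\le n$. The three lines are (D1), (D2) and (D3).

Conversely, an arc is determined by its coordinates. So three roots with admissible coordinates are a translate of a line of the table, and hence give a minimal pair. This proves (a).

**(b)** By (a) and the Chari–Pressley rule, a minimal pair gives (1).

Conversely, (1) gives an admissible tuple, and hence a line of the table. We must translate its three arcs into some $\Gamma$. By (2):

- For $B=n\cdots21$, the set $\Gamma$ consists of all arcs with left endpoint in $[1-N,0]$. In the first two lines the left endpoints differ by less than $N$, so a translate fits.
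- For $B=12\cdots n$, the set $\Gamma$ consists of all arcs with right endpoint in $[0,N-1]$. In the third line the right endpoints differ by at most $N-k<N$, so a translate fits.

Both classes are twisted adapted by Lemma 2. By (a), the translated arcs form a minimal pair $(\alpha,\beta)$ of $\gamma$. Taking $t=z\zeta^{-p_\gamma}$ gives $x=t\zeta^{p_\alpha}$ and $y=t\zeta^{p_\beta}$. ∎

## 5. Further consequences

The proof of the Main Theorem is complete. We now derive the other principal results of [OS] for type $C_n$.

### Distance, socle and radius

A pair is *simple* if nothing lies below it. A multiset is simple if it is a singleton or all the pairs in it are simple. We use the following notions from [OS, §8].

- The *generalized distance* $\operatorname{gdist}P$ of a pair is the largest number of terms in a chain of non-simple multisets with top $P$. It is $0$ if $P$ is simple.
- The *socle* of $P$ is the simple multiset below or equal to $P$, provided it is unique.
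- The *radius* of a positive root $\gamma\notin\{\alpha_1,\dots,\alpha_N\}$ is the maximum of $\operatorname{gdist}P$ over pairs $P\rhd\{\gamma\}$.
- The *folded multiplicity* of $\gamma=\sum m_i\alpha_i$ is $\overline{\mathsf m}(\gamma)=\max(m_1,\dots,m_{n-1},m_n+m_N)$. It is $2$ for the roots $\varepsilon_r+\varepsilon_s$ with $r<s\le n$, and $1$ for the others.

**Corollary 5.** *The generalized distance of a pair is the number of successive moves it admits, so it is at most $2$. Every pair has a socle. The radius of $\gamma$ is $\overline{\mathsf m}(\gamma)$.*

*Proof.* By Proposition 4, a pair and the multisets below it form a chain of moves, and only the last term is simple. This proves the first two claims.

A positive root $\gamma$ other than a simple root is a sum of two positive roots. These lie on opposite sides of $\gamma$ in every reduced word [P], so the radius is at least $1$. The radius of $\gamma=(b,c)$ is $2$ exactly when $\gamma$ is reached by two moves, that is, when $(a,b),(c,a+N)\in\Gamma$ for some $a$.

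Put $m=u_n$. The arcs of length one in $\Gamma$ are $(x,x+1)$ with $m\le x<m+N$. If such an $a$ exists, convexity puts $(b-1,b)$ and $(c,c+1)$ in $\Gamma$, so
$$m<b<c<m+N.$$
Conversely, these inequalities and convexity put $(m,b)$, $(b,c)$ and $(c,m+N)$ in $\Gamma$, so $a=m$ works.

In the proof of Lemma 1, all the $L_i$ and $R_i$ have indices in $[m+1,m+N]$, and $e_{m+N}=\pm\varepsilon_N$. Hence $e_{m+1},\dots,e_{m+n}$ are $\varepsilon_1,\dots,\varepsilon_n$ in some order. The roots of radius $2$ are therefore the $\varepsilon_r+\varepsilon_s$ with $r<s\le n$. ∎

In [OS, §8] the distance bound is written $\operatorname{gdist}(\alpha,\beta)\le\max\{\overline{\mathsf m}(\alpha),\overline{\mathsf m}(\beta)\}=2$. It must be read as the bound $2$: the first pair in our Example has distance $2$, although both its roots have folded multiplicity $1$.

### Denominators

Akasaka and Kashiwara [AK] computed the denominators of the normalized $R$-matrices:
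$$d_{k,l}(z)=\prod_{s=1}^{\min(k,l,n-k,n-l)}\big(z-\zeta^{|k-l|+2s}\big)\ \prod_{s=1}^{\min(k,l)}\big(z-\zeta^{2N-k-l+2s}\big).\tag{4}$$
Let $o_t(k,l)$ be the generalized distance of a comparable pair in rows $k,l$ whose columns differ by $t$. Put $o_t(k,l)=0$ if there is no such pair.

**Corollary 6.** *In every twisted adapted class, $o_t(k,l)$ is well defined, and*
$$d_{k,l}(z)=(z-q^{N})^{\delta_{kl}}\prod_{t\ge0}(z-\zeta^t)^{\lceil o_t(k,l)/2\rceil}.$$

*Proof.* For such a pair $(a,b)<(c,d)$ we have $t\equiv k-l\pmod 2$ and
$$\{c-a,\ d-b\}=\Big\{\frac{t\pm(k-l)}2\Big\},\qquad c-b=\frac{t+k+l}2-N,\qquad d-a=N+\frac{t-k-l}2 .$$
So the number of moves depends only on $k,l,t$. The pair is crossing and admits a move exactly when
$$|k-l|<t<2N-k-l\quad\text{and}\quad t\le k+l.$$
It is disjoint and admits a move exactly when
$$2N-k-l<t\le2N-|k-l|.$$
These two disjoint ranges are the exponents in the two products of (4).

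It remains to see which $t$ occur in $\Gamma$. The column differences between rows $k$ and $l$ are $|\xi_k-\xi_l+2h|$ with $|h|\le n$. They include every $t<2N$ of the right parity, and the roots are comparable when $t>|k-l|$. The value $t=2N$ appears in (4) only when $k=l$, and then it is not a column difference. It accounts for the factor $z-\zeta^{2N}=z-q^N$. ∎

### The bijections

A *twisted Dynkin quiver* is an orientation of the path on $1,\dots,n$, together with a choice of the letter $n$ or $N$. The *twisted AR quiver* of a class has vertex set $\Phi^+$, with an arrow between roots in consecutive rows whenever the column increases by $1$.

**Corollary 7.** *Twisted Dynkin quivers, twisted Coxeter elements, twisted adapted classes, their orders $\prec$, and twisted AR quivers are in natural bijection. There are $2^n$ of each.*

*Proof.* Orienting each edge towards its earlier letter identifies blocks up to commutation with the $2^n$ twisted Dynkin quivers. Such a block determines $\tau$ and $[W(B)]$.

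Conversely, $\tau\sigma$ is a product of distinct simple reflections, so its reduced words differ only by commutations. Thus $\tau$ determines the block up to commutation. So does $[W(B)]$, because the letters in any two consecutive rows occur in the same order in all its words, by Lemma 1.

Finally, a class and its order determine each other by (F2). The arrows of the twisted AR quiver are the reversed steps in $\Gamma$, so this quiver is the Hasse diagram of the order. ∎
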